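\documentclass[a4paper,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hh}{\mathfrak h}
\newcommand{\TT}{\mathcal T}

\begin{document}

\title{Undamped Efimovian dynamics and permanent breaking of continuous scale invariance in a time-independent dissipative chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efimovian dynamics, the temporal counterpart of the Efimov effect, is usually induced by ramping a control parameter as $1/t$. In the driven-dissipative atom recently proposed by Wu, Yu, and Pan, the resulting log-periodic oscillation decays, and the scale symmetry is eventually restored. Here we prove that the symmetry can be broken permanently and without any ramp. We consider a uniform chain of two-level atoms with time-independent four-site jump operators. For all positive rates and a large class of initial states, including product states, the staggered population approaches an undamped periodic function of $\ln t$, which we obtain in closed form. The scaling factor is $q^{-2}$, where $q$ is a branching ratio, and the initial state fixes only the phase. We also determine the space-time scaling limits, which form a circle on which dilations act as rotations. The results hold for density-density interactions of any strength and for a version with a constant coherent drive, where there is no threshold.
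\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A system whose laws contain no scale can nevertheless single out a geometric sequence of scales. The best-known example is the Efimov effect, in which three resonantly interacting bosons bind into a tower of self-similar states~\cite{efimov,naidon}. The ratio of successive sizes is universal, while one short-distance quantity, the three-body parameter, positions the tower on the logarithmic axis. Related log-periodic laws occur throughout statistical physics, most often as modulations of a power law~\cite{sornette,luck}.

The same structure can unfold in time. A scale-invariant Fermi gas whose trap frequency falls as $1/t$ expands through a geometric sequence of plateaus~\cite{deng}. Wu, Yu, and Pan~\cite{wyp} recently showed that strong correlations are not needed: one two-level atom with drive $\eta_0/t$ and decay rate $\kappa_0/t$ oscillates log-periodically when $\eta_0>\kappa_0/8$. Two features limit this atom as an example of symmetry breaking. First, by its Bloch equations, the population relaxes through powers $t^{z_\pm}$ with
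\begin{equation}\label{eq:atom}
z_\pm=-\tfrac34\kappa_0\pm i\sqrt{4\eta_0^2-\kappa_0^2/16}.
\end{equation}
The oscillation therefore disappears as $t^{-3\kappa_0/4}$, and the final state is scale invariant. Second, the logarithmic clock is supplied from outside by the ramp.

The first limitation alone is easy to remove. Multiplying the generator of a dissipative continuous time crystal~\cite{iemini,kongkhambut} by $1/t$ turns a period in $t$ into a period in $\ln t$. Without a ramp, geometrically slowing cycles are known in mean-field rate equations with a heteroclinic cycle~\cite{may}. Deterministic cellular automata can be programmed to have nonconvergent statistics, using synchronous updates and embedded computation~\cite{hellouin}. Log-periodic modulations of a decaying defect density have recently been found numerically in deterministic coarsening, where they originate in integer domain lengths~\cite{bhoyar}. Can a local, time-independent open system, with its intrinsic noise, keep an order parameter oscillating in $\ln t$ forever?

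In this work we show that it can, already for two-level atoms in one dimension. Our chain has two N\'eel dark states. The kinks between them obey a rule with no length or time scale: they move ballistically, and in a collision they cross with probability $q$ and annihilate otherwise. We prove that the order parameter alternates indefinitely with a nonvanishing amplitude, and we compute its waveform and all its long-time correlations. To our knowledge, this is the first proof of undamped Efimovian dynamics for a time-independent local master equation. It is notable that this happens in one dimension, where classical finite-range Markov dynamics cannot sustain ordinary periodic oscillations~\cite{mountford}.

Several ingredients are taken from earlier work. The chain is a facilitated exclusion process~\cite{gabel,baik} supplemented by double hops, and a connection between facilitated exclusion and last-passage percolation appears in Ref.~\cite{baik}. The collision rule is that of ballistic annihilation with a reaction probability~\cite{richardson,blythe} and of the deformed polynuclear growth model of Aggarwal, Borodin, and Wheeler~\cite{abw}. Those works treat uncorrelated particles or continual nucleation, whereas our kinks are initially paired and no spontaneous nucleation occurs. The one-point law that emerges is known from approximate counting~\cite{morris,flajolet,bby}, where geometrically decreasing rates are prescribed by the algorithm. Here a homogeneous chain generates these rates itself.

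Section~\ref{sec:model} defines the chain and states the main result. Section~\ref{sec:scaling} derives the scaling limit, and Sec.~\ref{sec:spectral} extracts the waveform and the pattern of symmetry breaking. Section~\ref{sec:noise} treats interactions, coherent driving, and noise. We conclude in Sec.~\ref{sec:conclusion}.

\section{Model and phase diagram}
\label{sec:model}

We place a two-level atom with states $|0\rangle,|1\rangle$ on each site $x\in\Z$ and write $n_x=\sigma_x^+\sigma_x^-$. The master equation is
\begin{equation}\label{eq:master}
\dot\rho=-i[H,\rho]+\sum_{x,a}\Big(J_x^a\rho J_x^{a\dagger}-\tfrac12\{J_x^{a\dagger}J_x^a,\rho\}\Big),
\end{equation}
with $H=V\sum_xn_xn_{x+1}$ and
\begin{equation}\label{eq:jumps}
\begin{split}
J_x^1&=\sqrt v\;n_{x-1}\,\sigma_x^-\,\sigma_{x+1}^+\,n_{x+2},\\
J_x^2&=\sqrt\alpha\;n_{x-1}\,\sigma_x^-\,\sigma_{x+1}^+\,(1-n_{x+2}),\\
J_x^3&=\sqrt\beta\;n_{x-1}\,\sigma_x^-\,(1-n_{x+1})\,\sigma_{x+2}^+.
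\end{split}
\end{equation}
The rates $v,\alpha,\beta>0$ are constant. The infinite chain is the limit of finite ones~\cite{nvz}. We set
\begin{equation}
q=\frac{\beta}{\alpha+\beta},\quad s_0=\frac{\pi}{\ln(1/q)},\quad \lambda=e^{2\pi/s_0}=q^{-2}.
\end{equation}

The generator is covariant under every on-site rotation $e^{i\phi n_x}$, so coherences between occupation patterns never feed into the populations. The populations evolve by the classical moves
\begin{equation}\label{eq:moves}
1101\xrightarrow{\,v\,}1011,\quad 1100\xrightarrow{\,\alpha\,}1010,\quad 1100\xrightarrow{\,\beta\,}1001 .
\end{equation}
Both N\'eel states $\cdots1010\cdots$ are dark. In a N\'eel background, a pair $11$ is a kink that travels to the right at $v$ two-site cells per unit time, and a pair $00$ is a kink at rest. The last two moves describe their annihilation and crossing. The order parameter is
\begin{equation}
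M_i=n_{2i}-n_{2i+1},\qquad m(t)=\langle M_0\rangle_t .
\end{equation}

We work at half filling and call the excitations particles. They keep their order. We write the position of particle $i$ as $2i+h_i$ and call the displacement $h_i$ its height. Exclusion means $h_{i+1}\ge h_i-1$.

An initial state is \emph{admissible} if, in the occupation basis, its heights form a bounded, stationary, ergodic sequence that is not constant. Constant sequences are the N\'eel states. We choose the origin so that the largest initial height is $0$, and denote the smallest by $-B$. One example is the product of dimers
\begin{equation}\label{eq:dimer}
\bigotimes_i\big(\sqrt p\,|10\rangle+\sqrt{1-p}\,|01\rangle\big)_{2i-1,\,2i},\quad 0<p<1 .
\end{equation}
Any periodic half-filled pattern other than a N\'eel state is also admissible, after averaging over translations by whole cells.

\begin{theorem}\label{thm:main}
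For all $v,\alpha,\beta>0$, all $V$, and every admissible initial state, there is a number $\nu>0$ such that
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\big[m(t)-F(\nu vt)\big]=0,
\end{equation}
where
\begin{equation}\label{eq:F}
F(y)=\frac1\theta\sum_{k\in\Z}(-1)^k\big(e^{-yq^{k+1}}-e^{-yq^k}\big)
\end{equation}
and $\theta=\prod_{j\ge1}(1-q^j)/(1+q^j)$. The function $F$ satisfies $F(y/q)=-F(y)$, and its smallest period in $\ln y$ is $\ln\lambda$. Its fundamental harmonic has amplitude
\begin{equation}\label{eq:A}
A=\frac4{\pi\theta}\sqrt{\frac{\pi s_0}{\sinh\pi s_0}}>0 .
\end{equation}
\end{theorem}

The constant $\nu$ is defined in Eq.~\eqref{eq:E}. It equals $p(1-p)$ for the state~\eqref{eq:dimer} and $1/2$ for the pattern $\cdots11001100\cdots$. For $q=1/2$, $1/4$, and $1/10$, the formulas give $\lambda=4$, $16$, and $100$, with $A\approx0.045$, $0.27$, and $0.55$.

The oscillatory phase thus fills the whole region $v,\alpha,\beta>0$. The signal is also self-averaging. The configuration at time $t$ is a translation-covariant function of an ergodic initial state and independent local noise, so the spatial average of $M_i$ in a single run equals $m(t)$ almost surely.

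An infinite system is necessary once the ramp is removed. For a time-independent master equation in finite dimension, every expectation value is a trigonometric polynomial $g(t)$ plus a decaying term. If it approached a continuous periodic function of $\ln t$, then $g(t+a)-g(t)$ would tend to zero for every $a$. This forces $g$, and hence the periodic function, to be constant.

\section{Scaling analysis}
\label{sec:scaling}

We first construct the field that describes the chain at long times. Fix $\mu>0$ and take a unit-intensity Poisson process on $\mathbb R\times(0,\infty)$. For $k\in\Z$, let $\Pi_k$ be the set of first coordinates of the points whose second coordinate is at most $\mu q^k$. Then $\Pi_k$ has intensity $\mu q^k$, and $\Pi_{k+1}$ retains each of its points with probability $q$.

Given $k$ and a position $\xi$, set $b_{k+1}=\xi$ and
\begin{equation}\label{eq:b}
b_l=\max\{y\in\Pi_l:\ y<b_{l+1}\},\quad l=k,k-1,\dots
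\end{equation}
Each step explores a new part of the line. The step lengths are therefore independent exponential variables with rates $\mu q^l$, and their sum converges. We define $\TT_k(\xi)=(\xi-b_{-\infty})/v$. In distribution,
\begin{equation}\label{eq:X}
\TT_k(\xi)=\frac{X}{\mu vq^k},\qquad X=\sum_{j\ge0}q^jX_j ,
\end{equation}
with independent unit exponentials $X_j$. Since each step in Eq.~\eqref{eq:b} is monotone in its starting point, $\TT_k(\xi)$ is nondecreasing in $k$. By Eq.~\eqref{eq:X} it ranges from $0$ to $\infty$. The limiting height at rescaled time $u>0$ is
\begin{equation}
\hh_\mu(\xi,u)=\max\{k:\ \TT_k(\xi)\le u\}.
\end{equation}

This field obeys the kink rule of Sec.~\ref{sec:model} exactly. Indeed, $\TT_k(\xi)=\TT_{k-1}(b_k)+(\xi-b_k)/v$. A terrace at level $k$ thus has a resting left edge in $\Pi_k$ and a right edge moving at speed $v$. It opens at the moment when two edges of level $k-1$ collide, and each collision opens a terrace with probability $q$. This rule is invariant under all dilations of $(\xi,u)$.

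\begin{theorem}\label{thm:limit}
Start from an admissible state. Let $L\to\infty$, with even integers $N=N(L)$ such that $Lq^N\to r\in(0,\infty)$, and put $\mu=\nu r$. If $i/L\to\xi$ and $t/L\to u>0$, then
\begin{equation}\label{eq:limit}
\big(h_i(t)-N,\ M_i(t)\big)\to\big(\hh_\mu(\xi,u),\ (-1)^{\hh_\mu(\xi,u)}\big)
\end{equation}
in distribution, jointly for any finite number of such sequences $(i,t)$.
\end{theorem}

Joint distributions here refer to measurements of the occupations. The proof has three steps. We first show that the double hops can be located without reference to their timing. We then estimate the time needed to reach a given height, and finally take the limit.

Call a particle \emph{mobile} if the site on its left is occupied and the site on its right is empty. For particle $i$ at height $k-1$, this means $h_{i-1}\ge k$ and $h_{i+1}\ge k-1$. A double hop is available if, in addition, $h_{i+1}\ge k$. While $i$ is mobile, particle $i-1$ is blocked and particle $i+1$ has an empty site on its left. Neither can move, so the options of $i$ stay unchanged until it hops.

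We may therefore attach three independent random variables to each pair $(i,k)$, to be used when particle $i$ leaves height $k-1$. The delay $w_{i,k}$, of mean $1/v$, applies if only a single hop is available. Otherwise the delay is $w'_{i,k}$, of mean $1/(\alpha+\beta)$, and the hop is double if a coin $c_{i,k}\in\{0,1\}$ equals $1$, which has probability $q$. The delays are exponential, but we will use only that each family is identically distributed with finite variance.

Define sets of \emph{seeds} by $S_k=\Z$ for $k\le-B$ and
\begin{equation}\label{eq:seeds}
\begin{split}
S_{k+1}={}&\{i:\ h_i(0)\ge k+1\}\\
&\cup\{i:\ i\notin S_k,\ i+1\in S_k,\ c_{i,k}=1\}.
\end{split}
\end{equation}
They do not depend on the delays. Let $T_k(i)$ be the first time at which $h_i\ge k$.

\begin{lemma}\label{lem:rec}
If $h_i(0)\ge k$, then $T_k(i)=0$. For any other $i\in S_k$, $T_k(i)=T_{k-1}(i)$. For $i\notin S_k$,
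\begin{equation}\label{eq:rec}
\begin{split}
T_k(i)=\tilde w_{i,k}+\max\{&T_k(i-1),\ T_{k-1}(i),\\
&T_{k-1}(i+1)\},
\end{split}
\end{equation}
where $\tilde w_{i,k}=w'_{i,k}$ if $i+1\in S_k$, and $\tilde w_{i,k}=w_{i,k}$ otherwise. All these times are finite.
\end{lemma}

\begin{proof}
We show by induction that $S_k$ consists of the particles that start at height at least $k$ or hop from $k-2$ to $k$. This is trivial for $k=-B$. Assume it at level $k$, and assume that $T_{k-1}$ is finite. The statements about seeds follow at once.

A particle $i\notin S_k$ visits height $k-1$. It becomes mobile there at the time given by the maximum in Eq.~\eqref{eq:rec}. If $i+1\in S_k$, then $T_k(i+1)\le T_{k-1}(i+1)$, so a double hop is available. If $i+1\notin S_k$, then $i+1$ cannot leave height $k-1$ before $i$ reaches height $k$, so it is not available. This proves Eq.~\eqref{eq:rec} and identifies $S_{k+1}$ with Eq.~\eqref{eq:seeds}.

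Finally, $S_k$ has positive density, as shown below independently of this lemma. Every $i$ thus has a seed on its left, and Eq.~\eqref{eq:rec} makes $T_k(i)$ finite.
\end{proof}

The only information that survives from the initial state is the density of left edges of $S_0$,
\begin{equation}\label{eq:E}
E=\{e:\ e\notin S_0,\ e+1\in S_0\},\qquad \nu=\PP(0\in E).
\end{equation}
The set $E$ is stationary and ergodic, being a translation-covariant function of the initial heights and the independent coins at negative levels. For $B=1$ we have $\nu=\PP(h_0(0)=-1,\,h_1(0)=0)$, which gives the values quoted after Theorem~\ref{thm:main}.

To see that $\nu>0$, note that the initial heights are not constant and descend in unit steps. A positive density of labels therefore has $h_i(0)=0$ and $h_{i+1}(0)=-1$. For these, $i\in S_0$. Also $i+1\in S_{-1}$, so $i+1\notin S_0$ by Eq.~\eqref{eq:seeds}. Both $S_0$ and its complement have positive density, and hence so does $E$.

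No initial height is positive, so $S_1=\{e\in E:c_{e,0}=1\}$. This set has no two adjacent points, and Eq.~\eqref{eq:seeds} reduces from then on to thinning and shifting. Let $G_e$ be the number of consecutive ones at the start of $c_{e,0},c_{e-1,1},c_{e-2,2},\dots$. Then
\begin{equation}\label{eq:thin}
S_k=\{e-k+1:\ e\in E,\ G_e\ge k\},\qquad k\ge1 .
\end{equation}
The marks $G_e$ are independent of each other and of $E$, with $\PP(G_e\ge k)=q^k$. In particular, $S_k$ has density $\nu q^k$ for $k\ge1$. For $k\le0$ it contains all labels with $h_i(0)=0$.

Next we estimate the passage times. Given $i$ and $k\ge1$, set $a_{k+1}=i$ and
\begin{equation}\label{eq:a}
\begin{split}
a_l&=\max\{j\in S_l:\ j\le a_{l+1}\},\quad l=k,\dots,1,\\
a_0&=\max\{j\le a_1:\ h_j(0)=0\}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:time}
Let $K=k+B$. There is a random variable $\Delta\ge0$ such that
\begin{equation}\label{eq:bounds}
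\frac{i-a_1}{v}-\Delta\le T_k(i)\le\frac{i-a_0+2K}{v}+\Delta .
\end{equation}
Given the initial heights and the coins, its mean is at most $CK\sqrt{i-a_0+K+1}$, where $C$ depends only on the delay distributions.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rec}, $T_k(i)$ is the largest weight of a path that starts at $(i,k)$ and is built as follows. From a nonseed $(j,l)$ the path collects the weight $\tilde w_{j,l}$ and moves to $(j-1,l)$, $(j,l-1)$, or $(j+1,l-1)$. At a seed it stops if $h_j(0)\ge l$, and otherwise moves to $(j,l-1)$ without collecting weight.

A path cannot move left from a seed. Inductively, it stays at labels at least $a_l$ on each level $l\ge1$, and at least $a_0$ on the lower levels. It makes at most $K$ downward steps, each moving right by at most one. It therefore stays in the window $W=[a_0,i+K]$ and makes at most $i-a_0+K$ steps to the left. Hence it visits at most $i-a_0+2K$ nonseeds. On the other hand, the path that moves left whenever possible visits exactly $i-a_1$ nonseeds on the levels $k,\dots,1$.

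On each level, the nonseeds visited by a path form an interval. Only the right end of this interval can carry a delay $w'$. The weight collected on any set of levels thus differs from $1/v$ times the number of nonseeds visited there by at most
\begin{equation*}
\begin{split}
\Delta=\sum_{l=1-B}^{k}\Big[&2\max_{j\in W}\Big|\sum_{j'=a_0}^{j}\big(w_{j',l}-v^{-1}\big)\Big|\\
&+\max_{j\in W}|w'_{j,l}-w_{j,l}|\Big].
\end{split}
\end{equation*}
This proves Eq.~\eqref{eq:bounds}. The window is independent of the delays. The first maximum has mean $O(\sqrt{|W|})$ by Doob's $L^2$ inequality. So does the second, since its square is at most $\sum_{j\in W}(w'_{j,l}-w_{j,l})^2$.
\end{proof}

The proof also shows that each $T_k(i)$ depends on finitely many variables, so it is unchanged by sufficiently distant boundaries.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Condition on the initial heights and the coins at negative levels. By the ergodic theorem, almost surely,
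\begin{equation}\label{eq:density}
|E\cap[yL,y'L]|=\nu(y'-y)L+o(L),
\end{equation}
uniformly for bounded $y<y'$. For the same reason, the gaps of $\{j:h_j(0)=0\}$ are $o(L)$ in any region of size $O(L)$ around the origin.

Let $E_l=\{e\in E:G_e\ge l\}$. Each point of $E$ belongs to $E_{N+l}$ independently, with probability $q^{N+l}\sim rq^l/L$. By Eq.~\eqref{eq:density} and the Poisson limit theorem for rare events, the nested sets $E_{N+l}/L$ converge to $\Pi_l$, jointly for any finite range of $l$.

Fix $k$ and apply Eq.~\eqref{eq:a} starting from $(i,N+k)$. Put $e_l=a_l+l-1$. By Eq.~\eqref{eq:thin},
\begin{equation}
e_l=\max\{e\in E_l:\ e<e_{l+1}\},\qquad 1\le l\le N+k .
\end{equation}
The starting point is $e_{N+k+1}=i+N+k=L\xi+o(L)$, because $N=O(\ln L)$. This is the recursion~\eqref{eq:b}. Almost surely the limiting points are distinct and none lies at $\xi$, so any finite number of steps depends continuously on the point process. Thus $e_{N-D}/L\to b_{-D}$ for each fixed large $D$.

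It remains to control the lower levels. The marks to the left of $e_{l+1}$ have not been examined when $e_{l+1}$ is found. The step to $e_l$ therefore passes a geometric number of points of $E$, with mean $q^{-l}$. Summed over $l<N-D$, the mean is $O(q^DL)$. Markov's inequality and Eq.~\eqref{eq:density} give, for every $\delta>0$,
\begin{equation}
\limsup_{L\to\infty}\PP\big(e_{N-D}-e_1>\delta L\big)\le C'q^D/\delta .
\end{equation}
Letting $D\to\infty$ and using $a_1=e_1$, we obtain $(i-a_1)/L\to\xi-b_{-\infty}$ in distribution.

The gap estimate now gives $(a_1-a_0)/L\to0$ in probability. In Lemma~\ref{lem:time} we have $K=O(\ln L)$, and $(i-a_0)/L$ is tight, so $\Delta/L\to0$ in probability. Therefore
\begin{equation}
T_{N+k}(i)/L\to\TT_k(\xi).
\end{equation}
All these limits are functions of the same Poisson process, so they hold jointly for finitely many $k$ and $i$. The event $h_i(t)\ge N+k$ is the event $T_{N+k}(i)\le t$, and $\TT_k(\xi)$ has no atoms. This proves the convergence of the heights.

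To pass to $M_i$, fix $k$ and let $j=i-\lfloor(N+k)/2\rfloor$. The labels $i$, $j-1$, $j$, and $j+1$ are all $L\xi+o(L)$. By the joint convergence just proved, their heights at time $t$ agree with probability tending to one. If the common height is $N+k$, then particle $j$ sits at $2i$ for even $k$ and at $2i+1$ for odd $k$, and its neighbors are two sites away. Hence $M_i(t)=(-1)^k$. Since $h_i(t)-N$ is tight, Eq.~\eqref{eq:limit} follows.
\end{proof}

\section{Spectral analysis}
\label{sec:spectral}

We now compute the order parameter and its spectrum in logarithmic time, which completes the proof of Theorem~\ref{thm:main}. Let $\Phi(x)=\PP(X>x)$ and $y=\mu vu$. By Eq.~\eqref{eq:X},
\begin{equation}\label{eq:mean}
\EE(-1)^{\hh_\mu(\xi,u)}=\sum_{k\in\Z}(-1)^k\big[\Phi(yq^{k+1})-\Phi(yq^k)\big].
\end{equation}
The law of $X$ is known~\cite{flajolet,bby}, and we recall the short derivation. A finite sum of exponentials with rates $q^{-l}$ has tail $\sum_je^{-xq^{-j}}\prod_{l\ne j}(1-q^{l-j})^{-1}$. Dominated convergence gives
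\begin{equation}\label{eq:Phi}
\Phi(x)=\sum_{j\ge0}\frac{(-1)^jq^{j(j+1)/2}}{(q;q)_j\,(q;q)_\infty}\,e^{-xq^{-j}},
\end{equation}
where $(z;q)_j=\prod_{l=0}^{j-1}(1-zq^l)$.

We insert Eq.~\eqref{eq:Phi} into Eq.~\eqref{eq:mean} and shift $k\to k+j$ in the $j$th term. The double sum converges absolutely, and the shift cancels the sign $(-1)^j$. Euler's identity~\cite{andrews},
\begin{equation}
\sum_{j\ge0}\frac{q^{j(j+1)/2}}{(q;q)_j}=(-q;q)_\infty ,
\end{equation}
then produces the prefactor $(-q;q)_\infty/(q;q)_\infty=1/\theta$. Hence
\begin{equation}\label{eq:onepoint}
\EE(-1)^{\hh_\mu(\xi,u)}=F(\mu vu).
\end{equation}
The function $F$ is continuous, and shifting $k$ in Eq.~\eqref{eq:F} shows that $F(y/q)=-F(y)$.

Now take any sequence $t\to\infty$. Set $L=t$ and choose even $N$ with $tq^N\in[1,\lambda)$. Every subsequence has a further subsequence along which $tq^N$ converges to some $r$. Along it, Theorem~\ref{thm:limit} gives $m(t)\to F(\nu vr)$. Also $F(\nu vt)=F(\nu vtq^N)\to F(\nu vr)$. This proves Eq.~\eqref{eq:main}.

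For the spectrum, observe that $\theta F(y)$ is the mean of $(-1)^{\lfloor z\rfloor}$, where $z=(s_0/\pi)\ln(y/X_0)$ and $X_0$ is a unit exponential. The square wave has the Fourier series $(4/\pi)\sum_{l\,\mathrm{odd}}\sin(l\pi z)/l$, whose partial sums are uniformly bounded. Averaging term by term with $\EE X_0^{-is}=\Gamma(1-is)$ yields
\begin{equation}\label{eq:fourier}
F(y)=\frac4{\pi\theta}\sum_{l=1,3,5,\dots}\frac1l\,\mathrm{Im}\big[\Gamma(1-ils_0)\,y^{ils_0}\big].
\end{equation}
Since $|\Gamma(1-is)|^2=\pi s/\sinh\pi s$, the first harmonic has the amplitude~\eqref{eq:A}. It is nonzero, so the smallest period in $\ln y$ is $2\pi/s_0=\ln\lambda$. Theorem~\ref{thm:main} is proved.

The exponents $\pm ils_0$ in Eq.~\eqref{eq:fourier} are purely imaginary, in contrast with Eq.~\eqref{eq:atom}. The reason is visible in Eq.~\eqref{eq:X}. The time needed to reach level $k$ is dominated by the last few levels, and earlier fluctuations are suppressed by powers of $q$. The uncertainty of $\ln\TT_k$ therefore does not grow with $k$, and the phase does not diffuse.

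We can now state the symmetry breaking precisely. Let $P_\mu$ be the law of the field $(-1)^{\hh_\mu}$. Rescaling and relabeling the Poisson processes give the identities in distribution
\begin{equation}
\hh_\mu(\zeta\xi,\zeta u)=\hh_{\zeta\mu}(\xi,u),\qquad \hh_{\mu/q}=\hh_\mu+1 .
\end{equation}
A dilation by $\zeta$ thus maps $P_\mu$ to $P_{\zeta\mu}$, and $P_{\lambda\mu}=P_\mu$. Conversely, if $P_\mu=P_{\mu'}$, then Eqs.~\eqref{eq:onepoint} and~\eqref{eq:fourier} force $(\mu'/\mu)^{is_0}=1$.

The scaling limits therefore form a circle. All of them obey the same dilation-invariant kink rule, and each is invariant under exactly the subgroup $\{\lambda^k:k\in\Z\}$. Along the fixed sequence of scales $L=1,\lambda,\lambda^2,\dots$, the dimer states~\eqref{eq:dimer} reach every point of the circle, because $\nu=p(1-p)$ covers $(0,1/4]$. The phase is thus selected by the initial state and is not locked to the lattice.

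\section{Interactions and noises}
\label{sec:noise}

The interaction $V$ drops out of the populations. The same is true of any finite-range Hamiltonian that is a function of the $n_x$. Theorems~\ref{thm:main} and~\ref{thm:limit} hold unchanged for all such interactions, at any strength.

The hops can also be powered by a constant coherent drive. Add a level $|r\rangle$ to each atom and let $n_x=|1\rangle\langle1|_x+|r\rangle\langle r|_x$. Add to $H$ the term
\begin{equation}
i\eta\sum_xn_{x-1}\big(|r\rangle\langle1|-|1\rangle\langle r|\big)_x(1-n_{x+1}).
\end{equation}
In Eq.~\eqref{eq:jumps}, replace $\sigma^-$ by $|0\rangle\langle r|$, $\sigma^+$ by $|1\rangle\langle0|$, and $(v,\alpha,\beta)$ by $(\kappa,(1-q)\kappa,q\kappa)$, with $0<q<1$. Each mobile particle is now the driven, decaying two-level system of Ref.~\cite{wyp}, with constant parameters. We start from an admissible state with $|r\rangle$ empty.

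The covariance under $e^{i\phi n_x}$ still holds, so we may assume a definite initial pattern. In the quantum-jump unraveling~\cite{plenio}, the pattern stays definite and the state stays a product. A particle becomes mobile in $|1\rangle$, remains mobile until its own jump, and lands in $|1\rangle$. While it is mobile, its amplitudes evolve independently of all other particles according to
\begin{equation}
\dot\psi_1=-\eta\psi_r,\qquad\dot\psi_r=\eta\psi_1-\tfrac\kappa2\psi_r .
\end{equation}
The delays are therefore independent and identically distributed, with survival probability $\psi_1^2+\psi_r^2$. This decays exponentially for all $\eta,\kappa>0$. The choice between a single and a double hop is independent of the delay.

Integrating the equations for $\psi_1^2$, $\psi_r^2$, and $\psi_1\psi_r$ over all times gives $\int\psi_r^2dt=1/\kappa$ and $\int\psi_1^2dt=1/\kappa+\kappa/4\eta^2$. Their sum is the mean delay. All assumptions of Sec.~\ref{sec:scaling} are met, so both theorems hold with
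\begin{equation}
v=\frac{4\kappa\eta^2}{\kappa^2+8\eta^2}.
\end{equation}
The drive changes only the phase of the oscillation. In particular, the chain oscillates without damping even for $\eta<\kappa/8$, where the isolated atom does not oscillate at all.

Finally, we consider general noise and finite size. Let $\mathcal L$ be the generator of either model. Add Lindblad generators $\mathcal K_x(t)$, each supported within a fixed distance of $x$, whose adjoints have completely bounded norm at most $\epsilon$. They may contain Hamiltonian terms and need not conserve the particle number. The Lieb--Robinson bound for finite-range Lindbladians~\cite{poulin,nvz} provides constants $C,\gamma,c>0$ such that
\begin{equation}
\big\|\mathcal K_x^\dagger\,e^{t\mathcal L^\dagger}M_0\big\|\le C\epsilon\min\{1,e^{\gamma(ct-|x|)}\}.
\end{equation}
Summing over $x$ in Duhamel's formula bounds the change of $m(t)$ by $C'\epsilon t(1+t)$. The same argument shows that cutting the chain at $|x|=R$ changes it by at most $C'e^{\gamma(ct-R)}$.

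For every $\delta>0$ there are thus constants $t_\delta$ and $c_\delta$, independent of $\epsilon$ and $R$, such that the perturbed signal lies within $\delta$ of $F(\nu vt)$ for
\begin{equation}\label{eq:window}
t_\delta\le t\le c_\delta\min\{\epsilon^{-1/2},R\}.
\end{equation}
This window contains $\log_\lambda\min\{\epsilon^{-1/2},R\}-O(1)$ periods. Their number diverges as the noise is removed and the chain grows.

\section{Conclusion and discussion}
\label{sec:conclusion}

We have proved that a uniform dissipative chain with constant, finite-range couplings breaks continuous scale invariance permanently. Its order parameter approaches the undamped log-periodic function~\eqref{eq:F} for all positive rates and all admissible initial states. This removes the ramp, the damping, and the drive threshold of the single-atom scenario of Ref.~\cite{wyp}. The mechanism needs no entanglement. It does need infinitely many degrees of freedom, as any time-independent realization must.

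The analogy with Efimov physics is close. The scale symmetry is a property of the theory far above the microscopic scale. The zeros of $F(\nu vt)$ come in geometric sequences $t_k=t_*e^{\pi k/s_0}$, and $s_0$ depends only on a dimensionless collision parameter. All details of the preparation collapse into the single number $\nu$, which matters only modulo $\lambda$ and acts as the three-body parameter. The cutoffs in Eq.~\eqref{eq:window} play the part of a finite scattering length, which leaves a logarithmic number of Efimov states.

Two restrictions remain. Our initial states have bounded displacements from a N\'eel state, which excludes independently occupied sites. For generic perturbations we have established the oscillation only in the window~\eqref{eq:window}. Whether a local system can oscillate log-periodically forever in the presence of generic noise is left open.

\begin{thebibliography}{99}
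\bibitem{efimov} V. Efimov, Phys. Lett. B \textbf{33}, 563 (1970).
\bibitem{naidon} P. Naidon and S. Endo, Rep. Prog. Phys. \textbf{80}, 056001 (2017).
\bibitem{sornette} D. Sornette, Phys. Rep. \textbf{297}, 239 (1998).
\bibitem{luck} J.-M. Luck, Revisiting log-periodic oscillations, arXiv:2403.00432.
\bibitem{deng} S. Deng \emph{et al.}, Science \textbf{353}, 371 (2016).
\bibitem{wyp} Z. Wu, J. Yu, and J.-S. Pan, Spontaneous breaking of continuous scale invariance and Efimovian-like dynamics in a driven-dissipative system, arXiv:2609.34926.
\bibitem{iemini} F. Iemini \emph{et al.}, Phys. Rev. Lett. \textbf{121}, 035301 (2018).
\bibitem{kongkhambut} P. Kongkhambut \emph{et al.}, Science \textbf{377}, 670 (2022).
\bibitem{may} R. M. May and W. J. Leonard, SIAM J. Appl. Math. \textbf{29}, 243 (1975).
\bibitem{hellouin} B. Hellouin de Menibus and M. Sablik, Characterisation of sets of limit measures of a cellular automaton iterated on a random configuration, arXiv:1301.1998.
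\bibitem{bhoyar} P. D. Bhoyar and P. M. Gade, Deterministic cascade coarsening in a bistable gene toggle model, arXiv:2607.18891.
\bibitem{mountford} T. S. Mountford, J. Math. Kyoto Univ. \textbf{35}, 43 (1995); A. F. Ram\'irez and S. R. S. Varadhan, \emph{ibid.} \textbf{36}, 863 (1996).
\bibitem{gabel} A. Gabel, P. L. Krapivsky, and S. Redner, Phys. Rev. Lett. \textbf{105}, 210603 (2010).
\bibitem{baik} J. Baik, G. Barraquand, I. Corwin, and T. Suidan, Facilitated exclusion process, arXiv:1707.01923.
\bibitem{richardson} M. J. E. Richardson, J. Stat. Phys. \textbf{89}, 777 (1997).
\bibitem{blythe} R. A. Blythe, M. R. Evans, and Y. Kafri, Phys. Rev. Lett. \textbf{85}, 3750 (2000).
\bibitem{abw} A. Aggarwal, A. Borodin, and M. Wheeler, Deformed polynuclear growth in $(1+1)$ dimensions, arXiv:2108.06018.
\bibitem{morris} R. Morris, Commun. ACM \textbf{21}, 840 (1978).
\bibitem{flajolet} P. Flajolet, BIT \textbf{25}, 113 (1985).
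\bibitem{bby} J. Bertoin, P. Biane, and M. Yor, Prog. Probab. \textbf{58}, 45 (2004).
\bibitem{nvz} B. Nachtergaele, A. Vershynina, and V. A. Zagrebnov, Contemp. Math. \textbf{552}, 161 (2011).
\bibitem{andrews} G. E. Andrews, \emph{The Theory of Partitions} (Addison-Wesley, Reading, 1976), Chap.~2.
\bibitem{plenio} M. B. Plenio and P. L. Knight, Rev. Mod. Phys. \textbf{70}, 101 (1998).
\bibitem{poulin} D. Poulin, Phys. Rev. Lett. \textbf{104}, 190401 (2010).
\end{thebibliography}

\end{document}
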